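\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}^{1,2}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ol}{\overline}

\title{A Weighted-Norm Approach to\\ Backward Stochastic Volterra Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lei and Pun on existence, uniqueness, and regularity for multi-dimensional backward stochastic Volterra integral equations (BSVIEs) whose random generator is nonlinear in the solution, in the martingale integrand, and in the diagonals of both. One estimate in a weighted BMO norm makes the Picard iteration converge on the whole time interval, and the same estimate bounds the Malliavin derivatives of the iterates. No local solution is constructed or continued, and no result on nonlinear backward equations is used. Existence and uniqueness hold in a larger space without any Malliavin differentiability of the data.
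\end{abstract}

\section{Introduction}

Fix $T>0$ and let $\Delta=\{(t,s):0\le t\le s\le T\}$. Let $B$ be an $n$-dimensional Brownian motion on $(\Omega,\mathcal F_T,P)$, with augmented natural filtration $\{\mathcal F_s\}$. We study the BSVIE
\begin{equation}\label{BSVIE}
\begin{cases}
dY(t,s)=g\big(t,s,Y(t,s),Z(t,s),Y(s,s),Z(s,s)\big)\,ds+Z(t,s)\,dB(s),\\
Y(t,T)=\xi(t),\qquad (t,s)\in\Delta,
\end{cases}
\end{equation}
where the data $\xi$ and $g$ are random and the unknown $X=(Y,Z)$ is adapted in $s$, with values in $\mathbb R^k\times\mathbb R^{k\times n}$. We write $\ol X(s)=X(s,s)$ for its diagonal and $g=g(t,s,x,\ol x)$ for the generator. Such equations describe equilibria of time-inconsistent control problems \cite{HP23,WY}.

The term $Z(s,s)$ raises two questions, and we review the earlier work on each.
\begin{enumerate}
\item \textbf{Its meaning.} The process $Z(t,\cdot)$ is defined only almost everywhere, so its diagonal has no immediate sense. Hern\'andez and Possama\"i \cite{HP21,HP23} and Hamaguchi \cite{Ham} require a derivative $X_t$ in the parameter $t$ and set $\ol X(s)=X(t,s)+\int_t^sX_t(\alpha,s)\,d\alpha$. Lei and Pun \cite{LP} use this formula, and so do we.

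\item \textbf{Solvability.} The equation for $X_t$ has the generator $g_t+g_x(t,s,X,\ol X)X_t$, which is not Lipschitz in the unknowns.
\begin{itemize}[label=$-$,leftmargin=1.3em]
\item Markovian cases have been solved through PDEs; see \cite{WY} and, for a recent iterative construction, \cite{HYZ}.
\item A fixed-point method in $L^2$ is developed in \cite{HP21,HP23}. As discussed in \cite{LP}, it treats the differentiated generator as uniformly Lipschitz. Quadratic generators are handled in BMO spaces in \cite{Her}, for small data.
\item Lei and Pun \cite[Theorem 2.2]{LP} prove well-posedness for nonlinear $g$ and arbitrary $T$. They construct a local contraction for the system of four equations satisfied by $X$, $X_t$, and their Malliavin derivatives. They then extend uniqueness beyond a ball, derive a priori bounds, and continue the solution interval by interval. We know of no other proof of their theorem.
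\end{itemize}
\end{enumerate}

The purpose of this paper is to prove that theorem more simply. The proof rests on three observations.
\begin{enumerate}
\item The derivative $X_t$ enters the diagonal only through an integral. In a BMO norm with weight $e^{\beta s}$ this gives $\|\ol X\|\le\|X\|+\beta^{-1}\|X_t\|$.
\item We take the right-hand side as the norm of the unknown. The non-Lipschitz product occurs only in the equation for $X_t$, so it inherits the factor $\beta^{-1}$. The Cauchy--Schwarz inequality and a BMO bound on $X_t$ then suffice for a contraction on all of $[0,T]$.
\item The Malliavin derivative of a Picard iterate obeys the same pointwise inequalities as the difference of two iterates, up to a source term. It need only stay bounded along the iteration, so differences of Malliavin derivatives are never estimated.
\end{enumerate}

Our contribution is this choice of norm and the resulting estimate, Lemma~\ref{lem:key}. The other ingredients are known. Exponential weights go back to Bielecki \cite{Bie} and are standard for backward stochastic differential equations (BSDEs) \cite{EPQ}. An unweighted $L^p$ form of the diagonal estimate is in \cite[Section 2.1]{Ham}; see also \cite[Section 6]{HP21}. The linear BMO estimate is familiar from quadratic BSDEs \cite{Tev,Song}. Obtaining Malliavin differentiability from bounds on Picard iterates is a textbook method \cite[Section 2.2]{Nua}, and $Z$ is bounded through the Malliavin derivative of $Y$ in \cite{CN,Song,LP}. Lei and Pun already note, in Step 3 of their proof, that their a priori bound on the Malliavin derivatives requires only BMO control of the martingale integrands.

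Section~\ref{sec:well} sets up the spaces and proves the theorem, using no result of \cite{LP}. Section~\ref{sec:concl} concludes. The extensions and applications in \cite{LP} are not treated here.

\section{Well-posedness of the BSVIE}\label{sec:well}

We first introduce the norms and the solution spaces. We then differentiate the Picard map, prove the key estimate, and apply it twice.

\subsection{Weighted Norms}

Write $\E_s=\E[\,\cdot\,|\mathcal F_s]$, and let $|\cdot|$ be the Euclidean norm of a vector or array. Let $\HH$ be the separable Hilbert space of progressively measurable processes with $\E\int_0^T|U|^2ds<\infty$, the dimension being clear from context.

A \emph{field} is a bounded Borel map $t\mapsto U(t)=U(t,\cdot)$ from $[0,T]$ to $\HH$ such that $U(t,s)=0$ for $s<t$. We use jointly measurable versions, and integrals in $t$ are Bochner integrals. A process restricted to $\Delta$ is a field. For $p\in\{1,2\}$ and $\beta\ge0$, put
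\[
\|U\|_{p,\beta}=\sup_{(t,s)\in\Delta}e^{\beta s}\Big\|\E_s\int_s^T|U(t,r)|^p\,dr\Big\|_{L^\infty}^{1/p},
\qquad
\|U\|_\infty=\sup_{0\le t\le T}\|U(t)\|_{L^\infty}.
\]
Thus $\|\cdot\|_{2,0}$ is the BMO norm taken uniformly in $t$, and $\|U\|_{p,0}\le\|U\|_{p,\beta}\le e^{\beta T}\|U\|_{p,0}$. A bound on any of these norms confines each $U(t)$ to a convex subset of $\HH$, which is closed by Fatou's lemma. Hence
\begin{equation}\label{lsc}
\text{such bounds pass to the limit if $U^m(t)\to U(t)$ weakly in $\HH$ for every $t$.}
\end{equation}

For $\eta\in L^2(\Omega)$ and $f\in\HH$, the martingale representation theorem gives a unique solution $S(\eta,f)=(Y,Z)\in\HH$ of
\begin{equation}\label{linear}
Y(s)=\eta-\int_s^Tf\,dr-\int_s^TZ\,dB,\qquad\text{and}\qquad Y(s)=\E_s\Big[\eta-\int_s^Tf\,dr\Big].
\end{equation}
The operator $S$ is bounded and linear, and its restriction to $[s,T]$ depends only on $\eta$ and $f|_{[s,T]}$. For a bounded measurable family $\eta(t)$ and a field $f$, we also write $S(\eta,f)$ for the field $t\mapsto\mathbf 1_{[t,T]}S(\eta(t),f(t))$.

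\begin{lemma}\label{lem:basic}
Let $\beta>0$ and $\kappa=\sqrt{T+2}$. Then
\begin{gather}
\|U\|_{1,\beta}\le2\beta^{-1/2}\|U\|_{2,\beta},\qquad
\big\||U|\,|V|\big\|_{1,\beta}\le\|U\|_{2,0}\|V\|_{2,\beta},\label{CS}\\
\|S(\eta,f)\|_{2,\beta}\le\kappa\big(e^{\beta T}\|\eta\|_\infty+\|f\|_{1,\beta}\big).\label{Sest}
\end{gather}
\end{lemma}

\begin{proof}
Cut $[s,T]$ at the points $s+j/\beta$, $j\ge0$. By the Cauchy--Schwarz inequality and the tower property, the $j$th piece contributes at most $\beta^{-1/2}e^{-\beta s-j}\|U\|_{2,\beta}$ to $\E_s\int_s^T|U|\,dr$. Since $\sum_je^{-j}<2$, the first inequality follows. The second is the conditional Cauchy--Schwarz inequality.

For \eqref{Sest}, let $K=e^{\beta T}\|\eta\|_\infty+\|f\|_{1,\beta}$. By \eqref{linear}, $|Y(t,r)|\le Ke^{-\beta s}$ for $t\le s\le r$, so $\E_s\int_s^T|Y|^2dr\le TK^2e^{-2\beta s}$. It\^o's formula for $|Y|^2$ gives
\[
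\E_s\int_s^T|Z|^2dr\le\|\eta\|_\infty^2+2\,\E_s\int_s^T|Y||f|\,dr
\le\|\eta\|_\infty^2+2Ke^{-2\beta s}\|f\|_{1,\beta}\le2K^2e^{-2\beta s}.\qedhere
\]
\end{proof}

\subsection*{Malliavin derivatives}

Let $D$ be the Malliavin derivative, with domain $\DD$. Let $\LL$ consist of the $U\in\HH$ such that $U(s)\in\DD$ for almost every $s$ and $\E\int_0^T\!\int_0^T|D_\theta U(s)|^2d\theta\,ds<\infty$.

We treat $\theta$ as part of the sample point. That is, $DU$ is a process on $\widetilde\Omega=[0,T]\times\Omega$, with probability $T^{-1}d\theta\otimes dP$ and filtration $\mathcal B([0,T])\otimes\mathcal F_s$. There $\E_s$ and $S$ act for each $\theta$ separately, and our definitions and norm estimates apply unchanged. The norms now contain an essential supremum over $\theta$. For fixed $t$, the exceptional set of $\theta$ in $\|\cdot\|_{p,\beta}$ can be chosen independent of $s$: consider rational $s$ first, then use the tower property and monotone convergence.

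Besides the ordinary chain and product rules, we use three textbook facts.
\begin{itemize}
\item $D$ is closed and densely defined, both on random variables and on $\HH$ \cite[Section 1.2]{Nua}. Hence it commutes with Bochner integrals when the derivatives are integrable. Also, if $U^m\to U$ in $\HH$ and $DU^m$ is bounded in $L^2$, then $U\in\LL$ and $DU^m\to DU$ weakly.
\item If $Z\in\HH$ and $\int_0^TZ\,dB\in\DD$, then $Z\in\LL$, and $\int_s^TZ\,dB\in\DD$ has derivative $\int_s^TD_\theta Z\,dB$ for $\theta\le s$ \cite[Lemma 1.3.4]{Nua}, \cite[Lemma 5.1]{EPQ}.
\item If $F\in\DD$, then $F=\E F+\int_0^T\E_\theta[D_\theta F]\,dB(\theta)$ (the Clark--Ocone formula \cite[Proposition 1.3.14]{Nua}).
\end{itemize}
The next lemma records two standard consequences. Chain rules like (ii) go back to \cite{OP}.

\begin{lemma}\label{lem:mall}
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $\eta\in\DD$ and $f\in\LL$, then $(Y,Z)=S(\eta,f)\in\LL$ and, for almost every $\theta$,
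\begin{equation}\label{DS}
D_\theta(Y,Z)=\mathbf 1_{[\theta,T]}\,S(D_\theta\eta,D_\theta f),\qquad Z(\theta)=D_\theta Y(\theta).
\end{equation}
Consequently, for families $\eta(t)$ and fields $f(t)$ of this kind,
\begin{equation}\label{sup}
\|Y\|_\infty\le\|\eta\|_\infty+\|f\|_{1,0},\qquad
\max\{\|Z\|_\infty,\|DY\|_\infty\}\le\|D\eta\|_\infty+\|Df\|_{1,0}.
\end{equation}
\item Let $\varphi(\omega,v)$ be $C^1$ in $v\in\mathbb R^d$ with uniformly bounded gradient. Suppose that $\varphi(v)\in\DD$ for each $v$ and that $D_\theta\varphi(v)$ is uniformly Lipschitz in $v$. If $F\in\DD$ is bounded, then $\varphi(F)\in\DD$ and $D[\varphi(F)]=(D\varphi)(F)+\nabla\varphi(F)DF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variable $F=\eta-\int_0^Tf\,dr=\E F+\int_0^TZ\,dB$ lies in $\DD$. So $Z\in\LL$, and we may differentiate \eqref{linear} term by term for $\theta\le s$. For $\theta>s$ the derivatives vanish by adaptedness. The Clark--Ocone formula gives $Z(\theta)=\E_\theta[D_\theta\eta-\int_\theta^TD_\theta f\,dr]=D_\theta Y(\theta)$. The bounds follow from the conditional expectation in \eqref{linear}.

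(ii) Subtracting $\varphi(0)$, we may assume $|\varphi(v)|\le C|v|$. Let $\rho_\varepsilon$ be a smooth, compactly supported mollifier. The ordinary rules and an integration by parts give
\[
D\int\varphi(v)\rho_\varepsilon(F-v)\,dv=\int\big[D\varphi(v)+\nabla\varphi(v)DF\big]\rho_\varepsilon(F-v)\,dv,
\]
where $v$ ranges over a fixed bounded set. Let $\varepsilon\to0$ and use dominated convergence and the closedness of $D$.
\end{proof}

\subsection{Spaces for the Solutions}

A field $X_t$ is a \emph{$t$-derivative} of a field $X$ if
\begin{equation}\label{AC}
X(t')=X(t)+\int_t^{t'}X_t(\alpha)\,d\alpha\quad\text{on }[t',T],\qquad 0\le t\le t'\le T.
\end{equation}
Then $X$ determines $X_t$ up to a $dt\,ds\,dP$-null set. It therefore determines the \emph{diagonal} $\ol X=X(0)+\int_0^TX_t(\alpha)\,d\alpha\in\HH$. By \eqref{AC}, for every $s$,
\begin{equation}\label{diag}
\ol X=X(s)+\int_s^TX_t(\alpha)\,d\alpha\quad\text{on }[s,T].
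\end{equation}
Since $X_t(\alpha,r)=0$ for $\alpha>r$, this is the formula recalled in the introduction. Differentiability at every $t$ is discussed in Remark~\ref{rem:diff}. We use the following spaces.

\begin{itemize}
\item $\XX$ consists of the fields $X=(Y,Z)$, each taken together with a $t$-derivative, for which
\[
\|X\|_\beta:=\|X\|_{2,\beta}+\beta^{-1}\|X_t\|_{2,\beta}<\infty .
\]
These norms are equivalent for all $\beta>0$. A Cauchy sequence and its $t$-derivatives converge in $\HH$ uniformly in $t$, which preserves \eqref{AC}. Hence $\XX$ is complete, by \eqref{lsc}.

\item $\MM$ consists of the $X\in\XX$ such that $X(t),X_t(t)\in\LL$ for all $t$ and
\[
\|X\|_\MM:=\|X\|_\infty+\|X_t\|_\infty+\|DY\|_\infty+\|DY_t\|_\infty+\|DZ\|_{2,0}+\|DZ_t\|_{2,0}<\infty .
\]
The derivatives $DX(t)$ and $DX_t(t)$ are Borel in $t$, as one sees by testing against the dense domain of the adjoint of $D$. Applying $D$ to \eqref{AC} and \eqref{diag} shows that $DX$ lies in the space $\XX$ over $\widetilde\Omega$, with $t$-derivative $DX_t$ and diagonal $D\ol X$.

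\item $\MM[0,T]$ is the solution space of \cite{LP}. It consists of the elements of $\MM$ that have versions with two further properties. The bounds above hold for every $(\theta,t,s)$. The processes $Y,Y_t$ are continuous in $s\in[t,T]$, and $D_\theta Y,D_\theta Y_t$ are continuous in $s\in[t\vee\theta,T]$.
\end{itemize}

The factor $\beta^{-1}$ in the norm is affordable because of the following inequality.

\begin{lemma}\label{lem:diag}
For $X\in\XX$ and $\beta>0$, we have $\|\ol X\|_{2,\beta}\le\|X\|_\beta$.
\end{lemma}

\begin{proof}
Let $\alpha\ge s$. Since $X_t(\alpha)$ vanishes before time $\alpha$,
\[
\E_s\int_s^T|X_t(\alpha,r)|^2dr=\E_s\E_\alpha\int_\alpha^T|X_t(\alpha,r)|^2dr\le e^{-2\beta\alpha}\|X_t\|_{2,\beta}^2 .
\]
The conditional Minkowski inequality applied to \eqref{diag} now yields
\[
\Big(\E_s\int_s^T|\ol X|^2dr\Big)^{1/2}\le e^{-\beta s}\|X\|_{2,\beta}+\|X_t\|_{2,\beta}\int_s^Te^{-\beta\alpha}d\alpha\le e^{-\beta s}\|X\|_\beta.\qedhere
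\]
\end{proof}

\subsection{Differentiation of the Picard Map}

The data are jointly measurable, and $g$ is progressively measurable in $(s,\omega)$ and differentiable in $x$. Both $\xi$ and $g$ are absolutely continuous in $t$, with derivatives $\xi_t$ and $g_t$. Put $g^0(t,s)=g(t,s,0,0)$. We assume the following for some constant $L\ge1$. Here ``Lipschitz'' means $L$-Lipschitz for the distance $|x-x'|+|\ol x-\ol x'|$, whatever the other arguments.
\begin{enumerate}[label={\upshape(\bfseries A\arabic*).},leftmargin=3.4em]
\item (a) $\xi$ and $\xi_t$ are bounded.

(b) $\xi(t),\xi_t(t)\in\DD$ for all $t$, and $D\xi$ and $D\xi_t$ are bounded.
\item (a) $g$, $g_t$, and $g_x$ are Lipschitz.

(b) These three functions are $C^1$ in $(x,\ol x)$ and lie in $\DD$ for all $(t,x,\ol x)$ and almost every $s$. Their Malliavin derivatives are Lipschitz, and $|Dg_x|\le L$.
\item (a) $\|g^0\|_{2,0}+\|g^0_t\|_{2,0}<\infty$.

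(b) $\|Dg^0\|_{2,0}+\|Dg^0_t\|_{2,0}<\infty$.
\end{enumerate}
Conditions (A1) and (A3) are those of \cite{LP}. Condition (A2) is implied by the one there (see \cite[Tables 1 and 2]{LP}), which also requires derivatives such as $g_{xx}$ and $g_{x\ol x}$ to be Lipschitz.

Assume parts (a). For $X\in\XX$, define
\begin{equation}\label{f}
f=g(t,s,X,\ol X),\qquad f_t=g_t(t,s,X,\ol X)+g_x(t,s,X,\ol X)X_t .
\end{equation}
These are fields, because
\begin{equation}\label{growth}
|f|+|f_t|\le|g^0|+|g^0_t|+2L\big(|X|+|\ol X|+|X_t|\big).
\end{equation}
By \eqref{AC}, $X$ has a version that is absolutely continuous in $t\in[0,s]$ for almost every $(s,\omega)$. The ordinary chain rule applies along it, since $g_t$ is Lipschitz in $x$ and therefore $g_x$ is Lipschitz in $t$. So $f_t$ is a $t$-derivative of $f$. The bounded linear operator $\mathbf 1_{[t',T]}S$ commutes with the integral in \eqref{AC}. Hence
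\[
\Gamma X:=S(\xi,f)\qquad\text{has the $t$-derivative}\qquad(\Gamma X)_t:=S(\xi_t,f_t).
\]
An element $X\in\XX$ solves \eqref{BSVIE} exactly when the fields $X$ and $S(\xi,f)$ coincide.

Both differences and Malliavin derivatives of $(f,f_t)$ will satisfy the hypothesis of the next lemma. For $N\ge0$, set
\[
\beta_N=16\kappa^2L^2(N+5)^2\ge1 .
\]

\begin{lemma}[Key estimate]\label{lem:key}
On $\Omega$ or on $\widetilde\Omega$, let $V\in\XX$ and $W=|V|+|\ol V|$. Let $a,b\ge0$ and $h_0,h_1$ be fields such that $\|b\|_{2,0}\le N$ and
\begin{equation}\label{hyp}
|h_0|\le a+LW,\qquad|h_1|\le a+L|V_t|+L(1+b)W .
\end{equation}
Then, for $\beta=\beta_N$,
\[
\kappa\big(\|h_0\|_{1,\beta}+\beta^{-1}\|h_1\|_{1,\beta}\big)\le2\kappa\|a\|_{1,\beta}+\tfrac12\|V\|_\beta .
\]
\end{lemma}

\begin{proof}
Let $v=\|V\|_\beta$. Lemma~\ref{lem:diag} gives $\|W\|_{2,\beta}\le2v$. By \eqref{CS},
\[
\|W\|_{1,\beta}\le4\beta^{-1/2}v,\qquad\beta^{-1}\|V_t\|_{1,\beta}\le2\beta^{-1/2}v,\qquad\|bW\|_{1,\beta}\le2Nv .
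\]
The quantity to be estimated is therefore at most
\[
2\kappa\|a\|_{1,\beta}+\kappa L\big(6\beta^{-1/2}+4\beta^{-3/2}+2N\beta^{-1}\big)v .
\]
The coefficient of $v$ is at most $2\kappa L(N+5)\beta^{-1/2}=\frac12$.
\end{proof}

\subsection{Existence, Uniqueness, and Regularity}

The first sentence of the following theorem is \cite[Theorem 2.2]{LP}.

\begin{theorem}\label{thm:main}
If {\upshape(A1)--(A3)} hold, then \eqref{BSVIE} has exactly one adapted solution $(Y,Z)$ in $\MM[0,T]$. If only parts {\upshape(a)} hold, it has exactly one solution in $\XX$, and the iterates of $\Gamma$ converge to it geometrically from every starting point in $\XX$.
\end{theorem}

\begin{proof}
Let $X^0=0$ and $X^{m+1}=\Gamma X^m$. The proof has three steps.
\begin{enumerate}[label={\bfseries Step \arabic*.},leftmargin=4.5em,itemsep=0pt]
\item Under parts (a), $X^m$ converges to the only solution in $\XX$.
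\item Under (A1)--(A3), $X^m$ is bounded in $\MM$.
\item The limit lies in $\MM[0,T]$.
\end{enumerate}

\medskip\noindent\textbf{Step 1.}
Let $X,X'\in\XX$, $V=X-X'$, and $W=|V|+|\ol V|$. With primes denoting evaluation at $X'$, we have $f_t-f'_t=(g_t-g_t')+g_xV_t+(g_x-g_x')X'_t$. Hence
\[
|f-f'|\le LW,\qquad|f_t-f'_t|\le L|V_t|+L(1+|X'_t|)W .
\]
This is \eqref{hyp} with $a=0$ and $b=|X_t'|$. By \eqref{Sest} and Lemma~\ref{lem:key},
\begin{equation}\label{contr}
\|\Gamma X-\Gamma X'\|_{\beta_N}\le\tfrac12\|X-X'\|_{\beta_N}\qquad\text{whenever }\|X'_t\|_{2,0}\le N .
\end{equation}
Note that the condition restricts only one of the two points.

First take $X'=0$ and $N=0$. By Lemma~\ref{lem:basic}, (A1)(a), and (A3)(a), the number $R=2\|\Gamma0\|_{\beta_0}$ is finite. Then \eqref{contr} gives $\|\Gamma X\|_{\beta_0}\le\frac12R+\frac12\|X\|_{\beta_0}$. So $\Gamma$ maps $\XX$ into itself and $\|X^m\|_{\beta_0}\le R$ for all $m$.

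From now on, fix $N=\beta_0R$ and $\beta=\beta_N$. By the last bound and Lemma~\ref{lem:diag},
\begin{equation}\label{apriori}
\max\big\{\|X^m\|_{2,0},\ \|\ol{X^m}\|_{2,0},\ \|X^m_t\|_{2,0}\big\}\le N\qquad\text{for all }m .
\end{equation}
Thus \eqref{contr} gives $\|X^{m+1}-X^m\|_\beta\le2^{-m}\|X^1\|_\beta$, and $X^m$ converges in $\XX$ to some $X^*$, which also satisfies \eqref{apriori}. We may therefore take $X'=X^*$ in \eqref{contr}. The choice $X=X^m$ shows that $\Gamma X^*=X^*$. It follows that
\[
\|\Gamma^mX-X^*\|_\beta\le2^{-m}\|X-X^*\|_\beta\qquad\text{for every }X\in\XX .
\]
If $X$ is any solution in $\XX$, then each $\Gamma^mX$ equals $X$ as a field, and so $X=X^*$ as fields.

\medskip\noindent\textbf{Step 2.}
We argue by induction, starting from $X^0=0\in\MM$. Suppose that $X=X^m\in\MM$, and put $V=DX$. Since $X$, $\ol X$, and $X_t$ are bounded, Lemma~\ref{lem:mall}(ii) and the product rule apply to \eqref{f} and give
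\begin{align*}
Df&=Dg+g_xV+g_{\ol x}\ol V,\\
Df_t&=Dg_t+g_{tx}V+g_{t\ol x}\ol V+\big(Dg_x+g_{xx}V+g_{x\ol x}\ol V\big)X_t+g_xV_t .
\end{align*}
By (A2), the pair $(h_0,h_1)=(Df,Df_t)$ satisfies \eqref{hyp} on $\widetilde\Omega$ with
\[
a=|Dg^0|+|Dg^0_t|+L\big(|X|+|\ol X|+|X_t|\big),\qquad b=|X_t| .
\]
As $b$ is bounded, \eqref{hyp} shows that $f(t),f_t(t)\in\LL$ for every $t$. So Lemma~\ref{lem:mall}(i) applies to $X^{m+1}=S(\xi,f)$ and to $X^{m+1}_t=S(\xi_t,f_t)$.

By \eqref{apriori}, $\|b\|_{2,0}\le N$. By \eqref{apriori}, (A3)(b), and \eqref{CS}, $\|a\|_{1,\beta}$ is bounded independently of $m$. Lemma~\ref{lem:key} gives the first inequality below, and \eqref{DS}, \eqref{Sest}, and (A1)(b) give the second:
\[
J_m:=\kappa\big(\|Df\|_{1,\beta}+\beta^{-1}\|Df_t\|_{1,\beta}\big)\le C+\tfrac12\|DX^m\|_\beta,
\qquad\|DX^{m+1}\|_\beta\le C+J_m .
\]
Here $C$ does not depend on $m$. The bound $\|DX^m\|_\beta\le4C$ therefore propagates from $m=0$, and with it $J_m\le3C$.

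This controls $DZ^{m+1}$ and $DZ_t^{m+1}$ in $\|\cdot\|_{2,0}$, and $Df$ and $Df_t$ in $\|\cdot\|_{1,0}$. By \eqref{growth} and \eqref{apriori}, $f$ and $f_t$ are also controlled in $\|\cdot\|_{1,0}$. Now \eqref{sup} bounds the remaining terms of $\|X^{m+1}\|_\MM$. Hence $X^{m+1}\in\MM$, with a bound independent of $m$.

\medskip\noindent\textbf{Step 3.}
For each $t$, the pair $(X^m,X^m_t)(t)$ converges in $\HH$ to $(X^*,X^*_t)(t)$, and its Malliavin derivatives are bounded in $L^2$. So the limit lies in $\LL$ and the derivatives converge weakly. By \eqref{lsc}, $X^*=(Y,Z)\in\MM$.

It remains to choose versions. The chain-rule computation of Step 2 now applies to $X^*$, so its drivers $f(t)$ and $f_t(t)$ lie in $\LL$. Since $X^*=\Gamma X^*$, formula \eqref{DS} shows that $Y$, $Y_t$, and, for $s\ge\theta$, $D_\theta Y$ and $D_\theta Y_t$ solve equations of the form \eqref{linear}. They are therefore continuous in $s$. For each $t$, set the Malliavin derivatives to zero on the null set of exceptional $\theta$, and set $Z$ and $Z_t$ to zero on the null sets where they exceed their essential bounds. The bounds then hold for every $(\theta,t,s)$, so $X^*\in\MM[0,T]$. Uniqueness follows from Step 1, because $\MM[0,T]\subset\XX$.
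\end{proof}

The second identity in \eqref{DS} also recovers the representation in \cite[Corollary 1]{LP}.

\begin{corollary}
Under (A1)--(A3), for every $t$ the solution satisfies $Z(t,s)=D_sY(t,s)$ and $Z_t(t,s)=D_sY_t(t,s)$ almost everywhere on $[t,T]\times\Omega$.
\end{corollary}

\begin{remark}[Differentiability at every $t$]\label{rem:diff}
The theorem also holds if $t$-differentiability is read pointwise. Suppose that (A1)--(A3) hold and that $\xi$ and $g$ are differentiable at every $t$, with derivatives $\xi_t$ and $g_t$. Let $X=X^*$, fix $t$, and on $[t\vee t',T]$ put
\[
Q=\frac{X(t')-X(t)}{t'-t}-X_t(t),\qquad\text{so that }|Q|\le2\|X_t\|_\infty .
\]
By the mean value formula in $x$, $Q=S(\eta,AQ+\zeta)$ on this interval. Here $A$ has operator norm at most $L$, and
\[
\eta=\frac{\xi(t')-\xi(t)}{t'-t}-\xi_t(t),\qquad
\zeta=\Big[\frac{g(t',\cdot)-g(t,\cdot)}{t'-t}-g_t(t,\cdot)\Big]\big(s,X(t,s),\ol X(s)\big)+O(|t'-t|).
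\]
As $t'\to t$, $\eta\to0$ boundedly. Also $\zeta\to0$ almost everywhere and $\zeta$ is bounded in $L^2$, so $\zeta\to0$ in $L^1$. Let $Q^Y$ be the first component of $Q$. It\^o's formula for $e^{cs}|Q^Y|^2$, with $c$ large, and the bound on $Q$ give
\[
\E\int_{t\vee t'}^T|Q|^2ds\le C\Big(\E|\eta|^2+\E\int_{t\vee t'}^T|\zeta|\,ds\Big)\longrightarrow0 .
\]
Thus $X_t(t)$ is the mean-square derivative of $X$ at every $t$. Conversely, a field with a bounded mean-square derivative at every $t$ satisfies \eqref{AC}, so the uniqueness statement covers it.
\end{remark}

\section{Conclusion}\label{sec:concl}

In a BMO norm with weight $e^{\beta s}$, the $t$-derivative can be discounted by $\beta^{-1}$ without losing control of the diagonal. This absorbs the non-Lipschitz term of the differentiated BSVIE and reduces the theorem of Lei and Pun to one estimate. Applied to differences, it gives existence and uniqueness on the whole horizon. Applied to Malliavin derivatives, it gives the regularity of the solution, including the boundedness of $Z$ and $Z_t$.

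\begin{thebibliography}{99}

\bibitem{Bie} A.~Bielecki. Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III} 4 (1956), 261--264.

\bibitem{CN} P.~Cheridito and K.~Nam. BSDEs with terminal conditions that have bounded Malliavin derivative. \emph{J. Funct. Anal.} 266 (2014), 1257--1285.

\bibitem{EPQ} N.~El~Karoui, S.~Peng and M.~C.~Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance} 7 (1997), 1--71.

\bibitem{Ham} Y.~Hamaguchi. Extended backward stochastic Volterra integral equations and their applications to time-inconsistent stochastic recursive control problems. \emph{Math. Control Relat. Fields} 11 (2021). arXiv:2004.14346.

\bibitem{Her} C.~Hern\'andez. On quadratic multidimensional type-I BSVIEs, infinite families of BSDEs and their applications. arXiv:2111.11131.

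\bibitem{HP21} C.~Hern\'andez and D.~Possama\"i. A unified approach to well-posedness of type-I backward stochastic Volterra integral equations. \emph{Electron. J. Probab.} 26 (2021). arXiv:2007.12258.

\bibitem{HP23} C.~Hern\'andez and D.~Possama\"i. Me, myself and I: a general theory of non-Markovian time-inconsistent stochastic control for sophisticated agents. \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{HYZ} Y.-J.~Huang, X.~Yu and K.~Zhang. Policy iteration achieves regularized equilibrium under time inconsistency. arXiv:2603.06145.

\bibitem{LP} Q.~Lei and C.~S.~Pun. A Malliavin calculus approach to backward stochastic Volterra integral equations. arXiv:2412.19236.

\bibitem{Nua} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.

\bibitem{OP} D.~Ocone and \'E.~Pardoux. A generalized It\^o--Ventzell formula. Application to a class of anticipating stochastic differential equations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989), 39--71.

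\bibitem{Song} S.~Song. Multi-dimensional BSDEs whose terminal values are bounded and have bounded Malliavin derivatives. arXiv:1711.02944.

\bibitem{Tev} R.~Tevzadze. Solvability of backward stochastic differential equations with quadratic growth. \emph{Stochastic Process. Appl.} 118 (2008), 503--515.

\bibitem{WY} H.~Wang and J.~Yong. Time-inconsistent stochastic optimal control problems and backward stochastic Volterra integral equations. \emph{ESAIM Control Optim. Calc. Var.} 27 (2021), Paper No.~22.

\end{thebibliography}

\end{document}
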